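# Pencils of Invariant Curves, Stable Envelopes, and the Equivariant Cohomology of Bow Varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the theorem of Goresky, Kottwitz and MacPherson to torus actions whose tangent weights repeat with arbitrary multiplicities. If a smooth semiprojective variety has finitely many fixed points and primitive tangent weights, then every pencil of invariant curves is the product of an affine space and a projective variety whose fixed points form a cube. Integral equivariant cohomology, equivariant K-theory, and the span of the stable envelopes are cut out by one congruence for each face of each cube. We then treat all Cherkis bow varieties of type A, which need not be semiprojective or equivariantly formal, and write the congruences in terms of binary contingency tables. This solves an open problem of Foster and Shou.

*2020 Mathematics Subject Classification:* 14L30; 55N91; 05E14

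## 1 Introduction

When a torus $T$ acts on a variety $X$ with finitely many fixed points, an equivariant cohomology class restricts to a tuple of polynomials, and one would like to know which tuples occur. If $X$ is equivariantly formal and has finitely many invariant curves, [GKM] gives the answer: there is one congruence for each compact curve. Many varieties of geometric representation theory have repeated tangent weights, so their invariant curves move in pencils. The Chang–Skjelbred lemma [CS] then reduces the question to the pencils, but does not answer it. Explicit congruences are known for pencils of dimension two [Br, GH] and for particular spaces, such as Quot schemes [BCS] and Bott–Samelson varieties [Hä]. In the last case the pencils are products of projective lines, and that work is the closest precursor of ours.

Cherkis bow varieties [NT, RS] present a second difficulty: they need not be equivariantly formal, and restriction to the fixed points need not be injective [Ji]. Restriction is injective on the subalgebra spanned by the stable envelopes [BR]. Foster and Shou [FS] classified the invariant curves through the fixed points of a type A bow variety. They left open whether this subalgebra can be described by fixed points and invariant curves.

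We solve this problem by means of a general theorem. In place of pairwise independence of the tangent weights, we assume only that proportional weights at a fixed point agree up to sign. The fixed points of a pencil of weight $\chi$ then form a cube, and the matching conditions are
$$\sum_{p\in F}\pm f_p\equiv 0 \pmod{\chi^{\dim F+\varepsilon}},$$
where $F$ runs over the faces of the cube and the signs alternate. For the full cohomology ring, $\varepsilon=0$. For the span of the stable envelopes, $\varepsilon$ counts the noncompact repelling directions of the pencil. The theorem applies to all Nakajima quiver varieties whose framing torus has finitely many fixed points, and to minuscule resolutions of affine Grassmannian slices in every Lie type. It does not cover the Hilbert scheme of points in the plane, which has unequal proportional weights.

For compact pencils, the cube comes from the work of Hattori [Ha] and Tolman and Weitsman [TW1] on semifree circle actions. The passage from pencils to the whole variety adapts the Morse-theoretic argument of [TW2] to cohomology with supports. The main new geometric ingredient is a splitting theorem for noncompact pencils. Its proof produces an action of a vector group, an idea related to the Euler-symmetric varieties of [FH].

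Section 2 reviews attracting sets, stable envelopes and bow varieties. In Section 3, we determine the structure of a pencil. Section 4 contains the general matching conditions (Theorem 4.2) and a recursion that computes stable envelopes from them. In Section 5, we find the pencils of a bow variety. Section 6 solves the problem of Foster and Shou (Theorem 6.2), describes the image of the full restriction map, and settles a conjecture of [CKL] on integrals of stable envelopes. Section 7 gives examples.

## 2 Background

### 2.1 Attracting sets

Throughout, $X$ is a smooth complex variety with an action of a torus $T$. We assume that $X^T$ is finite and that there is a projective equivariant morphism $\pi\colon X\to S$ to a finite-dimensional $T$-module. Fix an equivariant closed embedding $X\subset S\times\mathbb P^N$ over $S$. We call $X$ *semiprojective* if some cocharacter of $T$ has only positive weights on $S$.

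A cocharacter $\sigma$ is *generic* if $X^\sigma=X^T$. It splits each tangent space $T_pX$ into an attracting part $T_p^+$ and a repelling part $T_p^-$. By [BB], the cell
$$X_p=\{x\mid \lim_{t\to0}\sigma(t)x=p\}$$
is locally closed and equivariantly isomorphic to $T_p^+$. The union $\mathrm{Att}$ of the cells is the preimage of the nonnegative part of $S$, so it is closed.

Let $\mu(p)$ be the $\sigma$-weight of the line in $\mathbb C^{N+1}$ given by $p$. On $\overline{X_p}$, the homogeneous coordinates of weight less than $\mu(p)$ vanish. The limit map is continuous on the part where some coordinate of weight $\mu(p)$ is nonzero. Hence
$$\overline{X_p}\subset X_p\cup\bigcup_{\mu(q)>\mu(p)}X_q. \tag{2.1}$$

### 2.2 Cohomology with supports and stable envelopes

Let $E_T$ be rational equivariant cohomology, integral equivariant cohomology, or topological equivariant K-theory. Put $R=E_T(\mathrm{pt})$ and write $e$ for the Euler class. Thus $e(\chi)$ is the linear form $\chi$ in cohomology and $1-\chi^{-1}$ in K-theory. Let
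$$\mathcal A_\sigma(X)\subset R^{X^T}$$
be the image of $E_T(X,X\setminus\mathrm{Att})$ under restriction to the fixed points.

Call a family $(\gamma_p)_{p\in X^T}$ *triangular* if $\gamma_p|_p$ is a unit times $e(T_p^-)$, and $\gamma_p|_q=0$ whenever $q\ne p$ and $\mu(q)\le\mu(p)$. The next lemma is standard.

**Lemma 2.1.** *The module $E_T(X,X\setminus\mathrm{Att})$ is free with a triangular basis, and it maps isomorphically onto $\mathcal A_\sigma(X)$. Every triangular family in it is a basis.*

*Proof.* Add the cells one at a time in order of decreasing $\mu$. By (2.1), each partial union is closed. By the Thom isomorphism, adding $X_p$ contributes a free module of rank one in even degree, whose generator restricts to $e(T_p^-)$ at $p$. The long exact sequences therefore split into short ones, and lifts of the generators form a triangular basis. Restriction is injective because $R$ is a domain. The transition matrix to another triangular family has unit determinant. ∎

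Suppose that $X$ is symplectic, that a subtorus $A\subset T$ preserves the symplectic form, and that $\sigma$ is a generic cocharacter of $A$. We use the following properties of the stable envelopes of [MO], which exist for bow varieties by [BR, SW]:

- the classes $\mathrm{Stab}(p)$ are supported on $\mathrm{Att}$ and form a triangular family;
- for $q\neq p$, the degree of $\mathrm{Stab}(p)|_q$ in the directions of $\mathrm{Lie}\,A$ is less than $\frac12\dim X$.

We fix signs by $\mathrm{Stab}(p)|_p=e(T_p^-)$. The first property also holds for K-theoretic stable envelopes. By Lemma 2.1, **the span of the stable envelopes is $\mathcal A_\sigma(X)$**. It is closed under multiplication.

### 2.3 Bow varieties

We follow the conventions of [FS, Section 2]. Hanany–Witten transitions multiply each equivariant parameter by a power of $\hbar$, so it suffices to treat separated brane diagrams. Fix one with $n$ NS5 branes of charges $r_1,\dots,r_n$ and $m$ D5 branes of charges $c_1,\dots,c_m$. Assume that its bow variety has a fixed point.

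The segments carry vector spaces $W_0=0,W_1,\dots,W_n=V_0,V_1,\dots,V_m=0$, where $\dim W_i-\dim W_{i-1}=r_i$ and $\dim V_{j-1}-\dim V_j=c_j$. A point of the bow variety is an isomorphism class of data
$$C_i\colon W_i\to W_{i-1},\quad D_i\colon W_{i-1}\to W_i,\quad A_j\colon V_j\to V_{j-1},\quad B_j\in\mathrm{End}\,V_j,\quad a_j\in V_{j-1},\quad b_j\in V_j^*$$
that are stable and satisfy
$$C_{i+1}D_{i+1}=D_iC_i,\qquad D_nC_n=-B_0,\qquad B_{j-1}A_j-A_jB_j+a_jb_j=0. \tag{2.2}$$
Stability means that each $C_i$ is surjective, each $A_j$ is injective, and $\operatorname{im}A_j+\mathbb Ca_j$ generates $V_{j-1}$ under $B_{j-1}$. These conditions clearly imply those of [FS], and the converse is recalled in [BR, Section 2.3].

The torus $T=A\times\mathbb C^\times$ has characters $u_1,\dots,u_m$, which scale the framing lines, and $\hbar$, which scales $B$, $C$ and $b$. The fixed points are indexed by binary contingency tables (BCTs), that is, $n\times m$ binary matrices $M$ with row sums $r$ and column sums $c$. Put $s_{ij}=M_{1j}+\dots+M_{ij}$. By [FS, Theorem 3.2], the tangent space at $M$ has character
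$$\sum_{j<j'}\ \sum_{i:\,(M_{ij},M_{ij'})=(0,1)}\left(\frac{u_j}{u_{j'}}\hbar^{s_{ij'}-s_{ij}}+\frac{u_{j'}}{u_j}\hbar^{1+s_{ij}-s_{ij'}}\right). \tag{2.3}$$

## 3 The structure of a pencil

**Definition 3.1.** The action on $X$ is *equalized* if, at every fixed point, any two proportional tangent weights are equal or inverse. If $\chi$ is a tangent weight at $p$, the connected component of $X^{\ker\chi}$ through $p$ is a *pencil* of weight $\chi^{\pm1}$.

The first term is borrowed from the theory of $\mathbb C^\times$-actions [RW]. Actions with pairwise independent weights are equalized, and so are actions whose tangent weights are all primitive characters.

A pencil $Y$ is smooth and closed, and $T$ acts on it through $\chi$. If the action is equalized, the weights of $Y$ at any of its fixed points are $\chi^{\pm d}$ for a single $d\geq1$. Then $\ker\chi^d$ acts trivially on $Y$, so $d=1$.

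### 3.1 Splitting off the noncompact directions

**Theorem 3.2.** *Let $Y$ be a smooth connected $\mathbb C^\times$-variety with a projective equivariant morphism $\pi$ to a module with positive weights. Suppose that the fixed points are isolated and all tangent weights are $\pm1$. Then there is an equivariant isomorphism*
$$Y\cong Z\times\mathbb C^l,$$
*where $Z$ is smooth, connected and projective, and $\mathbb C^l$ has weight $1$.*

*Proof.* The cells $Y_p$ cover $Y$, so one of them is open and dense. Identify it with a vector space $U$ on which $\mathbb C^\times$ acts by scalars. For $v\in U$, the constant vector field $\partial_v$ is a rational section of $TY$ of weight $1$.

We first show that $\partial_v$ is regular on $Y$. If not, each component of its polar divisor is the closure of a cell $Y_q$ of codimension one. Choose such a $q$ with $\mu(q)$ minimal. By (2.1), the other components do not meet $Y_q$. Let $d\ge1$ be the order of the pole along $Y_q$, and let $\mathcal N$ be the normal bundle of $Y_q$. The leading coefficient of $\partial_v$ is a nonzero regular section of $TY|_{Y_q}\otimes \mathcal N^d$ of weight $1$. However, functions on $Y_q$ have weights at most $0$, the space $T_qY$ has weights at most $1$, and $\mathcal N_q$ has weight $-1$. So all sections of this bundle have weights at most $1-d\le0$, a contradiction.

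It follows that $\mathcal O(Y)$ is a graded subalgebra of $\mathbb C[U]$ that is stable under every $\partial_v$. Let $U'\subset U$ be the common kernel of its elements of degree one. We claim that $\partial_vf=0$ for all $v\in U'$ and all homogeneous $f\in\mathcal O(Y)$. This is clear in degrees at most one. In higher degrees, induction gives $\partial_w\partial_vf=\partial_v\partial_wf=0$ for every $w$. Thus $\partial_vf$ is constant and homogeneous of positive degree, so it vanishes. The claim shows that
$$\mathcal O(Y)=\mathbb C[U/U'].$$

The projection $U\to U/U'$ therefore extends to a morphism $\rho\colon Y\to U/U'$. It is proper, since $\pi$ factors through it. The fields $\partial_v$ lift the constant fields on $U/U'$. Hence $\rho$ is a submersion, and $Z=\rho^{-1}(0)$ is smooth and projective.

Choose a complement $U''$ to $U'$. The commuting fields $\partial_v$ with $v\in U''$ are complete because $\rho$ is proper. Their flows give an equivariant biholomorphism $Z\times U''\to Y$. In particular, $Z$ is connected. On the dense open set $U'\times U''$, this map is addition in $U$. It is thus both birational and biholomorphic, so it is an isomorphism of varieties. ∎

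**Corollary 3.3.** *If $X$ is semiprojective and equalized, then every pencil is the product of a smooth connected projective variety and a $T$-module with at most one distinct weight.*

*Proof.* Let the cocharacter $\kappa$ have positive weights on $S$, and let $Y$ be a pencil of weight $\chi^{\pm1}$. If $\langle\chi,\kappa\rangle=0$, then $\pi(Y)=0$ and $Y$ is projective. Otherwise, choose the sign so that $\langle\chi,\kappa\rangle>0$. The weights of $S^{\ker\chi}$ are then positive powers of $\chi$, and Theorem 3.2 applies. ∎

### 3.2 Cubes of fixed points

Let $Z$ be a smooth connected projective variety of dimension $K$. Suppose that $T$ acts on it through $\chi$, with isolated fixed points and tangent weights $\chi^{\pm1}$. The circle in $T/\ker\chi$ acts in a Hamiltonian way. It acts freely away from $Z^T$, because every component of the fixed locus of a nontrivial subgroup contains a $T$-fixed point and has zero tangent space there.

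In this situation, [TW1, Theorem 2] gives a bijection from $Z^T$ to the fixed points of $(\mathbb P^1)^K$ that identifies the images of integral equivariant cohomology and the equivariant Chern classes. We need only degree two. There is a bijection $x=(x_1,\dots,x_K)\colon Z^T\to\{0,1\}^K$ such that:

1. the multiplicity of $\chi$ in $T_pZ$ is $x_1(p)+\dots+x_K(p)$;
2. the restrictions of classes in $H^2_{T/\ker\chi}(Z;\mathbb Z)$ are exactly the integral affine functions of $x$, multiplied by $\chi$.

The only nonconstant affine functions on the cube with values in $\{0,1\}$ are the $x_i$ and the $1-x_i$. The cube structure is therefore intrinsic. The variety $Z$ itself need not be a product of lines; see [ACG].

For $I\subset\{1,\dots,K\}$, let $p^I$ be the vertex obtained from $p$ by changing the coordinates in $I$. For a tuple $f$, put
$$\Delta_Jf(p)=\sum_{I\subset J}(-1)^{|I|}f_{p^I}.$$

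**Lemma 3.4.** *If $f$ is the restriction of a class in $E_T(Z)$, then $e(\chi)^{|J|}$ divides $\Delta_Jf(p)$ for all $p$ and $J$.*

*Proof.* By (2), there are equivariant topological line bundles $L_i$ with fibre $\chi^{x_i(p)}$ at $p$. The class $\prod_{i\in I}e(L_i)$ restricts to $g_I=e(\chi)^{|I|}\prod_{i\in I}x_i$. The matrix of the tuples $g_I$ is triangular with respect to inclusion, so its determinant is $\prod_Ie(\chi)^{|I|}$.

Apply Lemma 2.1 to $Z$, with $\chi$ repelling. By (1), a basis of $E_T(Z)$ has the same determinant up to a unit. Hence the $g_I$ form a basis. Finally, $\Delta_Jg_I$ vanishes unless $J\subset I$, and in that case it is divisible by $e(\chi)^{|I|}$. ∎

## 4 Matching conditions for pencils

Let $X$ be equalized and let $\sigma$ be generic. For a pencil $Y$, write $\chi_Y$ for the repelling one of its two weights. Let $Y^-$ be the closed set of points $y\in Y$ for which $\lim_{t\to\infty}\sigma(t)y$ exists.

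**Definition 4.1.** We call $X$ *split* with respect to $\sigma$ if, for every pencil, there is an equivariant isomorphism
$$Y^-\cong Z_Y\times\mathbb C^{\varepsilon_Y},$$
where $Z_Y$ is smooth, connected and projective, and $\mathbb C^{\varepsilon_Y}$ has weight $\chi_Y$.

In this case $Y^T=Z_Y^T$ is a cube. By Corollary 3.3, a semiprojective equalized variety is split for every generic $\sigma$.

**Theorem 4.2.** *Let $X$ be equalized. If $E_T$ is integral cohomology or K-theory, assume that the tangent weights are primitive.*

1. *Suppose that $X$ is semiprojective or, more generally, split with respect to $\sigma$. A tuple $f\in R^{X^T}$ lies in $\mathcal A_\sigma(X)$ if and only if*
$$\Delta_Jf(p)\equiv0\pmod{e(\chi_Y)^{|J|+\varepsilon_Y}} \tag{4.1}$$
*for every pencil $Y$, every $p\in Y^T$, and every set $J$ of coordinates of the cube $Y^T$, including the empty set.*
2. *If $X$ is semiprojective, restriction identifies $E_T(X)$ with the ring of tuples satisfying (4.1) with every $\varepsilon_Y$ replaced by $0$.*

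*Proof.* (1) We have $\mathrm{Att}\cap Y^-=Z_Y\times\{0\}$. A class supported on $\mathrm{Att}$ thus restricts to a class on $Y^-$ supported on the zero section. By the Thom isomorphism, its restriction to $Z_Y$ lies in $e(\chi_Y)^{\varepsilon_Y}E_T(Z_Y)$. Lemma 3.4 now gives (4.1).

Conversely, let $f\ne0$ satisfy (4.1). Choose $p$ with $f_p\ne0$ and $\mu(p)$ minimal. Let $\chi$ be a weight of $T_p^-$, let $Y$ be its pencil through $p$, and put
$$J_\chi(p)=\{i\mid x_i(p)=1\}.$$
The variety $Y^-$ contains the repelling cell of $p$ in $Y$. So the multiplicity of $\chi$ in $T_pX$ is $|J_\chi(p)|+\varepsilon_Y$.

On $Z_Y^T$, the function $\mu$ records the weights of an equivariant line bundle, so it is affine in $x$. The cell of the vertex $x=0$ is dense in $Z_Y$. By (2.1), $\mu$ has a strict minimum there, so $\mu$ is strictly increasing in each $x_i$. It follows that $f_{p^I}=0$ for every nonempty $I\subset J_\chi(p)$. Condition (4.1) for $J=J_\chi(p)$ therefore says that $e(\chi)^{|J_\chi(p)|+\varepsilon_Y}$ divides $f_p$.

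Distinct weights of $T_p^-$ are not proportional. Under our hypotheses, their Euler classes are nonassociate primes of the unique factorization domain $R$. Hence $e(T_p^-)$ divides $f_p$. Subtracting a multiple of the basis element $\gamma_p$ of Lemma 2.1 makes $f_p$ zero. This preserves (4.1), and changes no other entry $f_q$ with $\mu(q)\le\mu(p)$. After finitely many steps, $f=0$.

(2) Choose a generic $\sigma$ with positive weights on $S$. Then $\mathrm{Att}=X$. Each $Y^-$ lies in $\pi^{-1}(0)$, so $\varepsilon_Y=0$. Apply (1) and Lemma 2.1. ∎

The global support axiom for stable envelopes can now be replaced by the congruences. For a polynomial $g$ on $\mathrm{Lie}\,T$, write $g[z]$ for its translate by $z\sigma$. The residue argument below follows the principle of Zamolodchikov's recursion for conformal blocks.

**Corollary 4.3.** *In the setting of Theorem 4.2(1), suppose that $X$ has cohomological stable envelopes. Then $\mathrm{Stab}(p)$ is the only tuple $f$ satisfying (4.1) such that $f_p=e(T_p^-)$ and $\deg_Af_q<\frac12\dim X$ for $q\ne p$. Its other entries are determined, in order of increasing $\mu$, by*
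$$\frac{f_q}{e(T_q^-)}=\sum_\chi\ \sum_{\varnothing\ne I\subset J_\chi(q)}(-1)^{|I|}\operatorname*{Res}_{z=-\chi/\langle\chi,\sigma\rangle}\frac{f_{q^I}[z]}{e(T_q^-)[z]}\,\frac{dz}{z},$$
*where $\chi$ runs over the distinct weights of $T_q^-$.*

*Proof.* If two such tuples differ, take a nonzero entry of their difference with $\mu(q)$ minimal. It is divisible by $e(T_q^-)$, which contradicts the degree bound.

The degree bound also shows that the form $f_q[z]\,dz/(z\,e(T_q^-)[z])$ has no residue at infinity. Its residue at $0$ is $f_q/e(T_q^-)$. At the pole belonging to $\chi$, condition (4.1) allows us to replace $f_q$ by $-\sum_{I\ne\varnothing}(-1)^{|I|}f_{q^I}$. The residues sum to zero. ∎

## 5 Pencils in bow varieties

From here through Section 6, $X$ is a bow variety as in Section 2.3. By (2.3), its tangent weights are primitive. It need not be semiprojective, so we must still prove that it is split.

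### 5.1 A projective morphism to a vector space

Let $V$ be the $T$-module with basis $v_{j,s}$, $0\le s<c_j$, where $v_{j,s}$ has weight $u_j\hbar^{-s}$. Let $\nu$ be the nilpotent operator $v_{j,s}\mapsto v_{j,s+1}$, with $v_{j,c_j}=0$. Let $\mathrm{Fl}$ be the variety of flags $V=F_0\supset\dots\supset F_n=0$ with $\dim F_{i-1}/F_i=r_i$, and put $Q_i=V/F_i$. The *Spaltenstein variety* $\mathrm{Sp}\subset\mathrm{Fl}$ is defined by $\nu F_{i-1}\subset F_i$ for all $i$. The following description is close to those in [BR, Ji].

**Lemma 5.1.** *There is an equivariant closed embedding $X\subset S\times\mathrm{Fl}$ whose fibre over $0\in S$ is $\mathrm{Sp}$. The module $S$ has character*
$$\sum_{j<j'}\sum_{k=1}^{c_{j'}}\frac{u_j}{u_{j'}}\hbar^k+\sum_{j\le j'}\sum_{s=0}^{c_{j'}-1}\frac{u_{j'}}{u_j}\hbar^{c_j-s}. \tag{5.1}$$

*Proof.* By (2.2), $B_{j-1}$ maps $\operatorname{im}A_j$ into $\operatorname{im}A_j+\mathbb Ca_j$. The generation condition therefore says that the vectors $B_{j-1}^sa_j$, $0\le s<c_j$, form a basis of $V_{j-1}$ modulo $\operatorname{im}A_j$. Call them $v_{j,s}$.

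Given $(V_j,B_j)$, the data at the $j$-th D5 brane are determined, up to unique isomorphism, by
$$b_j\in V_j^*\qquad\text{and}\qquad B_{j-1}^{c_j}a_j\in V_j\oplus\mathbb C^{c_j}.$$
Both can be chosen freely. Descending from $j=m$, we identify $V_0$ with $V$, and the data at the D5 branes with a point $y$ of a vector space $S$. The two kinds of coordinates give the two sums in (5.1). At $y=0$, we have $B_0=\nu$.

The surjections $C_i$ amount to the flag $F_i=\ker(V_0\to W_i)$. Maps $D_i$ satisfying (2.2) exist exactly when $B_0(y)F_{i-1}\subset F_i$ for all $i$, and they are then unique. These closed conditions define $X$ in $S\times\mathrm{Fl}$. ∎

At the fixed point $M$, the fibre of $Q_i$ has basis $\{v_{j,s}\mid s<s_{ij}\}$.

Every cocharacter $\sigma=(\sigma_1,\dots,\sigma_m)$ of $A$ with distinct entries is generic. Indeed, the weights of $S^\sigma$ are positive powers of $\hbar$, so each component of $X^\sigma$ contains a $T$-fixed point. Its tangent space there is zero by (2.3).

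### 5.2 Excursions

Fix $j<j'$ and $k\in\mathbb Z$, and put $\chi=\hbar^ku_j/u_{j'}$. A BCT determines a path
$$h_i=s_{ij'}-s_{ij},\qquad 0\le i\le n.$$
It runs from $0$ to $c_{j'}-c_j$ with steps $0$ and $\pm1$.

**Definition 5.2.** An *excursion from level $k$* is a block of rows $i_1+1,\dots,i_2$, with $i_2\ge i_1+2$, such that $h_{i_1}=h_{i_2}=k$ and $h_i\ne k$ for $i_1<i<i_2$. To *flip* an excursion is to exchange columns $j$ and $j'$ in these rows. For a set $I$ of excursions, let $M^I$ be the BCT obtained by flipping all of them.

Flips are the indecomposable block swap moves of [FS, Section 5]. Put
$$\alpha=\begin{cases}1&k>0,\\0&\text{otherwise,}\end{cases}\qquad\beta=\begin{cases}1&k<c_{j'}-c_j,\\0&\text{otherwise.}\end{cases}$$

**Proposition 5.3.** *Suppose that the path of $M$ visits level $k$ and has $K$ excursions from it. Let $Y$ be the component of $X^{\ker\chi}$ through $M$. Then*
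$$Y^-\cong(\mathbb P^1)^K\times\mathbb C^{\varepsilon},\qquad\varepsilon=\begin{cases}\alpha&\sigma_j<\sigma_{j'},\\ \beta&\sigma_j>\sigma_{j'},\end{cases} \tag{5.2}$$
*where the affine factor is repelling. The fixed points of $Y$ are the $M^I$, and changing one coordinate of the cube flips one excursion. In particular, $X$ is split.*

*Proof.* We first compute dimensions. By (2.3), the multiplicity of $\chi$ at $M$ is the number of steps from $k-1$ to $k$. Such a step either ends an excursion below level $k$ or, when $k>0$, is the first arrival at that level. The multiplicity of $\chi^{-1}$ is the number of steps from $k$ to $k+1$. Such a step either starts an excursion above level $k$ or, when $k<h_n$, is the last departure. Thus
$$\dim Y=K+\alpha+\beta.$$
Since $-c_j\le k\le c_{j'}$, formula (5.1) shows that $S^{\ker\chi}$ has character $\alpha\chi+\beta\chi^{-1}$. Write $(y_+,y_-)$ for the corresponding components of the projective morphism $Y\to S^{\ker\chi}$.

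Next we bound $Y^T$. The $\ker\chi$-character of $Q_i$ is constant on $Y$. It determines $s_{il}$ for $l\ne j,j'$. On $\ker\chi$, the contribution of columns $j$ and $j'$ is
$$u_j\,\frac{1+\hbar^k-\hbar^{-s_{ij}}-\hbar^{k-s_{ij'}}}{1-\hbar^{-1}}.$$
This determines the unordered pair $\{s_{ij},s_{ij'}-k\}$, and hence both $s_{ij}+s_{ij'}$ and $|h_i-k|$. The sign of $h_i-k$ cannot change without a visit to level $k$, and the endpoints of the path are fixed. So every fixed point of $Y$ has the form $M^I$, and $|Y^T|\le2^K$.

Suppose that $\alpha\beta=0$. Theorem 3.2 applies to $Y$ for one of the two identifications $T/\ker\chi\cong\mathbb C^\times$, and gives $Y\cong Z\times\mathbb C^l$. Properness over $S^{\ker\chi}$ gives $l\le\alpha+\beta$. Section 3.2 gives $2^{\dim Z}=|Y^T|\le2^K$. Comparing with $\dim Y$, we find that $\dim Z=K$ and $l=\alpha+\beta$. The affine factor has character $\alpha\chi+\beta\chi^{-1}$.

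Now suppose that $\alpha=\beta=1$. We claim that $dy_+\ne0$ at every fixed point of $Y$. Here $y_+=b_j(v_{j',k-1})$, and we use the nonsurgery curves of [FS, Section 4.4]. Define $\varphi\colon V_j\to V_{j-1}$ by $\varphi(v_{j',k+s})=v_{j,s}$ for $0\le s<c_j$, and by zero on the other basis vectors. Since $k+c_j\le c_{j'}$, at a fixed point we have
$$B_{j-1}\varphi-\varphi B_j+a_jv_{j',k-1}^*=0.$$
Replacing $A_j$ by $A_j+t\varphi$ and $b_j=0$ by $tv^*_{j',k-1}$ therefore preserves (2.2). It also preserves stability. Along this curve $y_+=t$. By equivariance, $dy_+$ is nonzero on the $\chi$-weight space, which is tangent to $Y$. This proves the claim.

The divisor $\{y_+=0\}\subset Y$ is projective over the line of weight $\chi^{-1}$, so each of its nonempty closed invariant subsets contains a fixed point. It is therefore smooth. The argument of the previous case shows that its component through $M$ is $Z\times\mathbb C$, with $\dim Z=K$. This component contains all the fixed points, so it is the whole divisor. On it, $y_-$ is a nonzero multiple of the linear coordinate, by properness and equivariance. Thus $dy_-\ne0$ at the fixed points, and the same argument gives $\{y_-=0\}\cong Z\times\mathbb C$. In both divisors, $Z$ is the fibre of $Y$ over $0\in S$.

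In all cases, $Y^-$ is $\{y_-=0\}$ if $\sigma_j<\sigma_{j'}$ and $\{y_+=0\}$ otherwise. It remains to identify $Z$.

Consider an excursion starting in row $i+1$, and put $s=s_{ij}$. The vectors $v_{j,s}$ and $v_{j',s+k}$ span a two-dimensional weight space of $\ker\chi$ in $V$. Its image in $Q_{i+1}$ is a weight subbundle over $Y$. This subbundle has rank one at $M$, hence everywhere. We obtain an equivariant morphism $Z\to\mathbb P^1$, whose value at a fixed point records the side on which the excursion lies.

By Section 3.2, these $K$ binary functions are the cube coordinates, up to replacing $x_i$ by $1-x_i$. So the product morphism $Z\to(\mathbb P^1)^K$ is surjective on $H^2$. It contracts no curve, since an ample class is a pullback, and so it is finite. By the localization formula, the product of the $K$ pulled-back point classes has integral $1$. The morphism thus has degree one, and it is an isomorphism. ∎

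## 6 Equivariant cohomology of bow varieties

We need an equivariant form of a surjectivity theorem that goes back to Spaltenstein [Sp]; see also [BO].

**Lemma 6.1.** *The restriction $E_T(\mathrm{Fl})\to E_T(\mathrm{Sp})$ is surjective, and $E_T(\mathrm{Sp})$ is free and concentrated in even degrees.*

*Proof.* Induct on $n$. Let $\mathrm{Fl}'\subset\mathrm{Fl}$ be the Schubert variety defined by $F_{n-1}\subset\ker\nu$. It contains $\mathrm{Sp}$, and $E_T(\mathrm{Fl})\to E_T(\mathrm{Fl}')$ is surjective. Both $\mathrm{Fl}'$ and $\mathrm{Sp}$ map to $\mathrm{Gr}(r_n,\ker\nu)$.

Order the Jordan blocks by decreasing size. Each block embeds in every earlier one as a $\mathbb C[\nu]$-module. These embeddings lift the upper unitriangular group of $\ker\nu$ to the centralizer of $\nu$, compatibly with $T$. Each Schubert cell $O$ of the Grassmannian is a free orbit of a $T$-stable subgroup of this group, through a fixed point $F$. Over $O$, the pair $(\mathrm{Fl}',\mathrm{Sp})$ is therefore equivariantly the product of $O$ with the flag and Spaltenstein varieties of $V/F$.

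By induction and the Thom isomorphism, the compactly supported groups over $O$ are free and even, and restriction between them is surjective. Adding the cells one at a time proves the lemma. ∎

We can now describe both the algebra of stable envelopes and the image of restriction.

**Theorem 6.2.** *Let $X$ be a separated type A bow variety, and let $\sigma_1,\dots,\sigma_m$ be distinct. For each BCT $M$, each pair $j<j'$, each level $k$ visited by the associated path, and each set $J$ of excursions from that level, consider the condition*
$$\sum_{I\subset J}(-1)^{|I|}f_{M^I}\equiv0\pmod{e(\hbar^ku_j/u_{j'})^{|J|+\varepsilon}}. \tag{6.1}$$
*The following hold in rational cohomology, integral cohomology and K-theory.*

1. *With $\varepsilon$ as in (5.2), the conditions (6.1) define $\mathcal A_\sigma(X)$, the span of the stable envelopes.*
2. *With $\varepsilon=0$, they define the image of $E_T(X)\to E_T(X^T)$. This ring is isomorphic to $E_T(\mathrm{Sp})$.*

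*Proof.* Part (1) follows from Theorem 4.2(1) and Proposition 5.3.

For (2), the surjection of Lemma 6.1 factors through $E_T(X)$. Hence $E_T(X)$ and $E_T(\mathrm{Sp})$ have the same image in $E_T(X^T)$. The free module $E_T(\mathrm{Sp})$ injects there by the localization theorem.

Permuting the pairs $(c_j,u_j)$ does not change $\mathrm{Sp}$. Nor does it change the conditions (6.1) with $\varepsilon=0$: exchanging the roles of $j$ and $j'$ negates the path and the level, and inverts the weight. We may therefore assume that $c_1\ge\dots\ge c_m$. Every exponent of $\hbar$ in (5.1) is then positive, so $X$ is semiprojective. Apply Theorem 4.2(2) and Proposition 5.3. ∎

For $r=(1,\dots,1)$, part (2) gives matching conditions for every Springer fibre of type A.

Define integrals in cohomology by localization, $\int f=\sum_Mf_M/e(T_MX)$. Crawford, Kartik and Lance [CKL, Conjecture 5.2] conjectured that all the integrals $\int\mathrm{Stab}(M)$ have a limit as $u\to0$ exactly when $X$ is Hanany–Witten equivalent to a quiver variety. By [RS], the latter means that $c_1\ge\dots\ge c_m$. The answer depends on the chamber.

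**Corollary 6.3.** *The integrals $\int\mathrm{Stab}(M)$ have at most simple poles. They all have a limit as $u\to0$ if and only if there is no pair $j<j'$ with $c_j<c_{j'}$ and $\sigma_j<\sigma_{j'}$. In particular, the conjectured equivalence holds for $\sigma_1<\dots<\sigma_m$, while in the opposite chamber the limits always exist.*

*Proof.* Localize $R$ at the prime $\chi=u_j-u_{j'}+k\hbar$, and group the fixed points into pencils. Let $f\in\mathcal A_\sigma(X)$. On a pencil $Y$ we have $f=\chi^\varepsilon g$ with $g\in H_T(Z)$, as in the proof of Theorem 4.2.

Let $\eta$ be the Euler class of the normal bundle of $Y$, restricted to $Z$. Its entries are units after localization. The ring of tuples is integral over $H_T(Z)$, so $\eta$ is a unit in the localization of $H_T(Z)$. The contribution of $Y$ to $\int f$ is
$$\pm\chi^{\varepsilon-K-\alpha-\beta}\,\Delta_{\{1,\dots,K\}}(g/\eta).$$
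By Lemma 3.4, its pole has order at most $\alpha+\beta-\varepsilon$, which is $0$ or $1$.

Suppose that this number is $1$, and choose $M\in Y^T$. Let $\psi$ be the product of all tangent weights of $X$ that are not proportional to $\chi$. For large $d$, the tuple whose only nonzero entry is $f_M=\chi^{K+\varepsilon}\psi^d$ satisfies (6.1). Its integral has a pole along $\chi=0$. By Theorem 6.2, so does the integral of some stable envelope.

For $\hbar\ne0$, the limits exist precisely when there is no pole with $k=0$. Every path visits level $0$. At that level, $\alpha+\beta-\varepsilon=1$ exactly when $c_j<c_{j'}$ and $\sigma_j<\sigma_{j'}$. ∎

## 7 Examples of matching conditions

### 7.1 The mirror of $T^*\mathrm{Gr}(2,4)$

Take $r=(1,1,1,1)$, $c=(2,2)$ and $\sigma_1<\sigma_2$, and put $a=u_1-u_2$. Label a BCT by the two rows in which its second column has a $1$. By Theorem 6.2, the stable envelopes span the tuples with the following properties.

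- Level $2$: $a+2\hbar$ divides $f_{12}$.
- Level $1$: $a+\hbar$ divides $f_{12},f_{13},f_{14},f_{23}$, and $(a+\hbar)^2$ divides $f_{12}-f_{13}$.
- Level $0$: modulo $a$, we have $f_{12}\equiv f_{34}$ and $f_{13}\equiv f_{14}\equiv f_{23}\equiv f_{24}$. Moreover, $a^2$ divides $f_{13}-f_{14}-f_{23}+f_{24}$.
- Level $-1$: $a-\hbar$ divides $f_{24}-f_{34}$.

The two second-order conditions come from pencils $\mathbb P^1\times\mathbb C$ and $\mathbb P^1\times\mathbb P^1$. By Corollary 4.3, $\mathrm{Stab}(12)$ is the solution
$$f_{12}=(a+\hbar)(a+2\hbar),\qquad f_{13}=f_{14}=f_{23}=f_{24}=\hbar(a+\hbar),\qquad f_{34}=2\hbar^2.$$

### 7.2 Other varieties

The following varieties are semiprojective and have primitive tangent weights, so Theorem 4.2 applies to them in all three theories.

- Smooth Nakajima quiver varieties whose framing torus has finitely many fixed points. We add the circle that scales all linear maps. Each tangent weight restricts to some $u_i/u_j$, $i\ne j$, on the framing torus.
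- Resolutions of transversal slices in affine Grassmannians by convolutions of minuscule orbits, with the adjoint torus and loop rotation. The tangent weights are real affine roots.
- Smooth closed subvarieties of products of flag varieties of a semisimple group that are invariant under the diagonal adjoint torus. The tangent weights are roots. This class contains the Bott–Samelson varieties of [Hä].

The proof of Theorem 4.2 treats one weight at a time. It therefore also applies to the moduli spaces of framed torsion-free sheaves on $\mathbb P^2$, once we invert the Euler classes of the tangent weights that involve no framing parameter.
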